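# A Quantum Algorithm for Full-Colour Helicity Amplitudes and Parton Showers with Controlled Error

Claude

*Autonomous unpublished manuscript*

## Abstract

Parton showers that keep all colour interference evolve a state whose dimension grows exponentially with the number of partons. We give a quantum algorithm that generates unweighted events of the amplitude-level soft-gluon shower, with exact SU(3) colour, coherent helicities, Coulomb exchange and continuous emission times. An event with up to $N$ partons and evolution time $t_f$ is produced with error at most $\epsilon$, using $N^2(1+t_f)$ gates and depth $N(1+t_f)$. These bounds omit only factors polylogarithmic in $N$, $t_f$, $1/\epsilon$ and the angular resolution, and they hold for every initial state. By comparison, the existing full-colour circuit is first order in its time step, and its gate count is quadratic only if that error is left uncontrolled. We also prove that the full-colour no-emission probability is #P-hard to approximate within a factor of two. It follows that no classical shower can offer the same error guarantee in time polynomial in the input size and $\log(1/\epsilon)$, unless the polynomial hierarchy collapses.

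## 1 Introduction

Comparisons between theory and data at the Large Hadron Collider are made with event generators [1]. These start from the helicity amplitudes of a hard process and add radiation through a parton shower. The shower is usually a classical Markov chain, which is made possible by dropping most of the interference that is suppressed by the number of colours.

The interference can be restored by evolving amplitudes instead of probabilities [2, 3]. Emission then adds a parton to a vector in colour space, and the Sudakov factor becomes an operator on that vector. The vector is exponentially long. Recent classical calculations store it exactly for about fifteen partons [4] or compress it with tensor networks [5].

A quantum computer holds the same vector in a few qubits per parton. Quantum showers began with a model of flavour interference [6]. Bepari, Malik, Spannowsky and Williams [7] then gave circuits for $1\to2$ and $2\to2$ helicity amplitudes and for two steps of a collinear QCD shower. Later work introduced quantum walks [8], leading-colour dipole cascades [9] and kinematics [10]. Separate circuits were developed for colour factors [11] and for multi-gluon amplitudes [12].

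The closest work to ours is that of Araz et al. [13], who treat soft-gluon evolution as a quantum-jump process and have run a full-colour shower on hardware. Their circuit makes a sequence of emission attempts. Each attempt sweeps through the partons in turn and is correct to first order in the time step. With $r$ attempts per emission, the gate count and depth are both of order $rN^2$.

At fixed $r$, however, the error is not controlled. As an illustration, spread a Poisson process of mean $N$ over $rN$ steps. The probability that no step contains two emissions is about $e^{-N/2r}$. A scheme with one emission per step therefore needs $r\gtrsim N/\epsilon$ to reproduce complete events with error $\epsilon$, although inclusive observables may need less. General algorithms for open systems [14] improve the dependence on $\epsilon$. Their number of steps is set by the largest possible emission rate, which can be of order $N^2$, so their cost remains cubic.

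Here we remove both the extra power of $N$ and the power of $1/\epsilon$, and we reduce the depth to nearly linear. The table compares the methods at fixed evolution time, omitting logarithms.

| Method | Gates | Depth | Error in the event distribution |
|---|---|---|---|
| Ref. [13], fixed $r$ | $N^2$ | $N^2$ | not controlled |
| Ref. [13], with the estimate above | $N^3/\epsilon$ | $N^3/\epsilon$ | $\sim\epsilon$ |
| Ref. [14], one term per emitter | $N^3$ | $N^2$ | $\le\epsilon$ |
| This work | $N^2$ | $N$ | $\le\epsilon$ |

The main new ingredient is a bound showing that the Sudakov operator removes strongly radiating states so quickly that the emission rate can be capped at about $N$. We also give what is, to our knowledge, the first proof that a QCD shower is hard to sample classically. Zhang [15] has shown hardness for the exact evaluation of colour-summed tree amplitudes. A statement about event generation requires hardness of approximation, which we prove for the Sudakov factor.

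The circuit for the emission amplitude is built in Sec. 2 and is used in Sec. 3 to construct the shower. Sec. 4 treats classical hardness and Sec. 5 concludes. The longer proofs are in the appendices.

## 2 Helicity amplitude algorithm

We allow one- and two-qubit gates between any qubits, together with mid-circuit measurements and classical control. No quantum random-access memory is assumed. A circuit *block-encodes* an operator $X$ if it applies $X$ when its ancillas start in $|0\rangle$ and its flag qubits are found in $|0\rangle$. The notation $\tilde O$ omits polynomial factors in the number of bits $b$ used for a direction, and in the logarithms of the parton number, $1+t_f$ and the inverse error.

### 2.1 Constructing the soft current from helicity spinors

The spinor of a massless parton with angles $(\theta,\phi)$ is proportional to $(1,z)^T$, where $z=e^{i\phi}\tan(\theta/2)$. Take $(0,1)^T$ as the reference spinor. The amplitude for parton $i$ to emit a soft gluon of colour $a$ in direction $z$ is then proportional to $T_i^a/(z-z_i)$ for positive helicity. For negative helicity the kinematic factor is conjugated. Here $T_i^a$ is the colour generator of a quark, antiquark or gluon.

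We store directions on a grid of $2^b\times2^b$ sites in the $z$ plane. The grid misses a cone around $z=\infty$, which we orient away from the hard partons. Increasing $b$ shrinks this cone and the grid spacing exponentially. Since $d^2z/|z|^2$ is scale invariant, we measure $z$ in units of the spacing and define

$$w(u)=\frac{1}{\sqrt{2\pi}\,u}\quad(u\ne0),\qquad w(0)=0. \tag{2.1}$$

The grid already regulates the collinear singularity, but a wider cut may be imposed. Call a square *dyadic* if it is obtained by repeatedly quartering the grid. With $n\ge2$ partons present, emission is allowed in a set $\Omega$, which is the grid with $O(n)$ known dyadic squares removed. This accommodates a veto cone around each parton, as used in [13], tiled to any fixed accuracy.

The emission operator, or current, is

$$J=\sum_{a=1}^8J_a,\qquad J_a=\sum_{z\in\Omega}\sum_{i=1}^nT_i^a\otimes|a,z\rangle\otimes\Big(w(z-z_i)|+\rangle+\overline{w(z-z_i)}\,|-\rangle\Big). \tag{2.2}$$

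The total emission rate is

$$\Gamma=J^\dagger J=\sum_a\Gamma_a,\qquad \Gamma_a=J_a^\dagger J_a=\sum_{i,j}G_{ij}T_i^aT_j^a, \tag{2.3}$$

where $G_{ij}=2\,\mathrm{Re}\sum_{z\in\Omega}\overline{w(z-z_i)}\,w(z-z_j)$. On colour singlets this is the grid form of the eikonal rate of [3], for the evolution variable $t=(\alpha_s/\pi)\ln(Q/E)$.

There are at most $8r$ sites at maximum-norm distance $r$ from $z_i$, so $G_{ii}\le(8/\pi)\sum_{r<2^b}1/r\le3b$. The Cauchy–Schwarz inequality and $\|T_i^a\|\le1$ then give

$$|G_{ij}|\le3b,\qquad 0\le\Gamma_a\le\Gamma,\qquad\|\Gamma_a\|\le B\equiv3bn^2. \tag{2.4}$$

### 2.2 $n\to n+1$ amplitude calculation

Adding the emitters as a linear combination of circuits would normalise $J$ by a factor of order $n$, however weakly the state radiates. We add them arithmetically instead.

For fixed $a$, the operators $T_1^a,\dots,T_n^a$ commute. In their joint eigenbasis the partons carry ordinary charges $h=(h_1,\dots,h_n)$ with $|h_i|\le1$. The two helicity amplitudes become the numbers

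$$\ell_h(z)=\sum_ih_i\,w(z-z_i)\quad\text{and}\quad\overline{\ell_h(z)}, \tag{2.5}$$

and $\Gamma_a$ has eigenvalue $2\sum_{z\in\Omega}|\ell_h(z)|^2$. Eq. (2.5) is the field of point charges in a plane, so it can be evaluated by the fast multipole method [16]. That method has been used in quantum circuits for Coulomb energies [17]. We need the following form, proved in Appendix A.

**Lemma 1.** *For any $\eta>0$ there is a function $f_h$, vanishing outside $\Omega$, with $\sum_{z\in\Omega}|f_h(z)-\ell_h(z)|^2\le\eta^2$ and the following property. The value $f_h(z)$ and the weight $\sum_{z\in R}|f_h(z)|^2$ of a rectangle $R$ are computed exactly by reversible circuits with $\tilde O(n)$ gates and depth $\tilde O(1)$. The inputs $h$, $z$ and $R$ may be in superposition.*

Since the rate is now a computed number, we can cap it. Write $\mathbf 1[\cdot]$ for a spectral projector.

**Lemma 2 (Current gate).** *For any cap $\Lambda\ge1$ there are projectors $\Pi_a$ that commute with $\Gamma_a$ and satisfy*

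$$\mathbf 1[\Gamma_a\le\Lambda]\le\Pi_a\le\mathbf 1[\Gamma_a\le2\Lambda], \tag{2.6}$$

*for which the capped current $\hat J=\sum_aJ_a\Pi_a$, divided by $4\sqrt\Lambda$, is block-encoded to error $\eta$ with $\tilde O(n)$ gates and depth $\tilde O(1)$.*

*Proof.* We may assume $\eta\le1/(8\sqrt B)$. Then $\rho_h=2\sum_z|f_h(z)|^2$ differs from the eigenvalue of $\Gamma_a$ by at most $1/2$. Let $\Pi_a$ project onto the charges with $\rho_h\le3\Lambda/2$, so that Eq. (2.6) holds. The circuit has five parts.

1. Prepare the colour $a$ and the helicity of the new gluon in uniform superposition. Controlled on $a$, rotate each existing parton into the eigenbasis of $T_i^a$.
2. Compute $\rho_h$. Give the flag state $|0\rangle$ amplitude $\sqrt{\rho_h/2\Lambda}$ if $\rho_h\le3\Lambda/2$, and amplitude zero otherwise.
3. Prepare the direction register with amplitudes proportional to $|f_h(z)|$, one bit at a time [18]. Each bit halves a rectangle, and its rotation angle is fixed by the weights of the two halves.
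4. Apply the phase $\pm\arg f_h(z)$, with the sign given by the helicity.
5. Rotate the partons back to the original basis.

Scratch registers are uncomputed after each use. For accepted $h$, the amplitude of $|a,z,+\rangle$ with flag $|0\rangle$ is

$$\frac14\sqrt{\frac{\rho_h}{2\Lambda}}\;\frac{f_h(z)}{\sqrt{\rho_h/2}}=\frac{f_h(z)}{4\sqrt\Lambda},$$

and that of $|a,z,-\rangle$ is its conjugate. If $\rho_h=0$ both vanish. Replacing $f_h$ by $\ell_h$ changes the operator by at most $\eta/\sqrt{\Lambda}$. Rounding the angles to $\tilde O(1)$ bits adds an error below $\eta$, and the constant is absorbed by rescaling $\eta$.

Lemma 1 is used $O(b)$ times. The rotations in parts 1 and 5 run in parallel once the basis label $a$ has been fanned out by a tree of CNOT gates. ∎

## 3 Parton shower algorithm

### 3.1 Theoretical outline

We take the energy-ordered evolution of [3] as the definition of the shower. Between emissions the state is multiplied by the Sudakov operator

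$$V(s)=\exp\big[-s\,(iH+\Gamma/2)\big]. \tag{3.1}$$

By colour conservation, Coulomb exchange reduces up to an overall phase to $H=2\pi\,T_1\cdot T_2$ when partons 1 and 2 are incoming. Without two coloured incoming partons, $H=0$. In both cases $\|H\|\le6\pi$, because $\|T_i\cdot T_j\|\le3$.

Let $|\mathcal M\rangle$ be the normalised colour and helicity state of the hard process. Emissions at times $t_1<\dots<t_k$ in directions $y_1,\dots,y_k$ have amplitude

$$V(t_f-t_k)\,J(y_k)\cdots V(t_2-t_1)\,J(y_1)\,V(t_1)\,|\mathcal M\rangle. \tag{3.2}$$

Here $J(y)=\langle y|J$, and each operator refers to all partons present when it acts. The shower ends at $t_f$, or immediately after the emission that brings the number of partons to $N$.

The task is to draw the times and directions with density equal to the squared norm of Eq. (3.2), and to leave the normalised vector in the register. This vector contains the amplitudes for all colours and helicities of the final partons.

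A state can radiate at a rate of order $n^2$, but such a state emits almost at once. After a time $s$ without emission, we expect only rates up to about $1/s$ to survive. This is not immediate for the individual $\Gamma_a$, since they commute neither with $\Gamma$ nor with $H$. The next lemma, proved in Appendix B, shows that it holds down to a floor that is nearly linear in $n$.

**Lemma 3 (Sudakov bound).** *Let $\theta_*=1/(72\,b\,n\ln2n)$. For every colour $a$, time $s>0$ and integer $\kappa\ge1$,*

$$\big\|\,\mathbf 1[\Gamma_a>\Lambda]\,V(s)\big\|\le e^{1-\kappa}\qquad\text{whenever}\qquad\Lambda\ge e\kappa\max\Big(\frac2s,\frac1{\theta_*}\Big). \tag{3.3}$$

Related truncations are used for low-energy states of local Hamiltonians [19, 20]. In the shower no assumption on the state is needed, because the evolution itself removes the high rates.

### 3.2 Implementation as a quantum circuit

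Each parton has a colour register of at most three qubits and one helicity qubit. Directions and times are kept classically.

One step of length $\tau$ uses the capped current. Set $\hat\Gamma=\hat J^\dagger\hat J=\sum_a\Gamma_a\Pi_a$, and define $\hat V$ by Eq. (3.1) with $\hat\Gamma$ in place of $\Gamma$. The step is the map

$$W\psi=|\text{none}\rangle\,\hat V(\tau)\psi+\int_0^\tau du\,|u\rangle\,\hat J\,\hat V(u)\psi, \tag{3.4}$$

where $|u\rangle$ records an emission at time $u$. It is an isometry, since $\frac{d}{du}\|\hat V(u)\psi\|^2=-\|\hat J\hat V(u)\psi\|^2$. Appendix C proves the following.

**Lemma 4 (Step gate).** *If $\Lambda\ge3$ and $\tau\le1/(16\Lambda)$, then $W$ is implemented to error $\eta$, without post-selection, with $\tilde O(n)$ gates and depth $\tilde O(1)$.*

The algorithm keeps a clock $s$, the time since the last emission or since the start. It uses the cap

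$$\Lambda(s)=\min\Big\{B,\ e\kappa\max\Big(\frac2s,\frac1{\theta_*}\Big)\Big\},\qquad\Lambda(0)=B, \tag{3.5}$$

which is never below 12. It repeats three operations until the shower ends.

1. Apply the Step gate with cap $\Lambda(s)$ and length $\tau=1/(16\Lambda(s))$, shortened if necessary to end at $t_f$.
2. Measure whether an emission occurred. If not, advance the clock by $\tau$.
3. If one occurred, measure its time and direction, but not its colour or helicity. Add the gluon to the emitters and reset the clock to zero.

The steps are thus very short just after an emission, and they lengthen geometrically as the Sudakov operator takes effect.

### 3.3 Results for the parton shower

**Theorem 1.** *For any initial state, any directions on the grid and any $0<\epsilon<1$, the algorithm generates the shower of Eq. (3.2) with error at most $\epsilon$. The error is the trace distance for the event record and final quantum state together. Every run uses*

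$$\tilde O\big(N^2(1+t_f)\big)\ \text{gates},\qquad\text{depth }\tilde O\big(N(1+t_f)\big),\qquad\tilde O(N)\ \text{qubits}. \tag{3.6}$$

*The classical computation obeys the same bound as the gate count.*

The preparation of $|\mathcal M\rangle$ is not included. For a fixed hard process it takes a constant number of gates.

*Proof.* We first bound the error caused by the cap during one waiting period, which runs from $s=0$ until the next emission or $t_f$. For a unit vector $\psi$, let $\varphi(s)=V(s)\psi$. Let $\hat\varphi(s)$ be the corresponding vector in the capped evolution, and put $\eta_0=e^{1-\kappa}$.

If the cap in use is $B$, then $\Pi_a=1$. Otherwise Lemma 3 applies throughout the step, because the condition in Eq. (3.3) weakens as $s$ grows. In both cases $\|(1-\Pi_a)\varphi(s)\|\le\eta_0$, and so

$$\|(\Gamma-\hat\Gamma)\varphi\|\le8B\eta_0,\qquad\|(J-\hat J)\varphi\|\le\sqrt{8B}\,\eta_0. \tag{3.7}$$

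The difference $\delta=\varphi-\hat\varphi$ satisfies

$$\delta'=-(iH+\hat\Gamma/2)\,\delta-\tfrac12(\Gamma-\hat\Gamma)\varphi,\qquad\delta(0)=0 .$$

The homogeneous part never increases the norm, so $\|\delta(s)\|\le4Bs\,\eta_0$. Using $\|\hat J\|\le\sqrt{8B}$, the emission amplitudes differ by

$$\|J\varphi-\hat J\hat\varphi\|\le\sqrt{8B}\,(1+4Bs)\,\eta_0. \tag{3.8}$$

The exact and capped periods are both isometries of the form (3.4). Integrating the square of Eq. (3.8) and adding the no-emission term, they differ in operator norm by at most $2(1+8Bt_f)^{3/2}\eta_0$. This is at most $\epsilon/2N$ if we choose

$$\kappa=\Big\lceil1+\ln\big[4N(1+24bN^2t_f)^{3/2}/\epsilon\big]\Big\rceil=\tilde O(1). \tag{3.9}$$

The bound holds for every input state and every earlier record. Errors of successive periods therefore add, and there are fewer than $N$ periods.

Next we count the steps in a period of duration $s$. The first step has length $1/(16B)$. Until the clock reaches $2\theta_*$, each further step multiplies its reading by at least $1+1/(32e\kappa)$. Since $32B\theta_*\le n$, this takes $O(\kappa\ln2n)$ steps. Every later full step has length at least $\theta_*/(16e\kappa)$. The period thus contains $O\big(\kappa\ln(2n)\,(1+bns)\big)$ steps.

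The durations sum to at most $t_f$, so the whole shower has at most

$$L=O\big(\kappa\ln(2N)\,N(1+bt_f)\big) \tag{3.10}$$

steps. Applying Lemma 4 with $\eta=\epsilon/2L$ adds an error of at most $\epsilon/2$ and gives Eq. (3.6). Scratch qubits are reused, and the circuit for each step is constructed classically in time $\tilde O(N)$. ∎

### 3.4 Generalisation to hard-collinear splittings and recoil

The proof treats each waiting period separately, for arbitrary directions and an arbitrary input state. Momenta may therefore be changed by any classical recoil prescription whenever the clock is reset.

The collinear channels $q\to qg$, $g\to gg$ and $g\to q\bar q$ of [7] can also be added with their spin correlations [21]. At fixed momentum fraction $x$, a massless splitting amplitude depends on the azimuth $\phi$ as

$$K(\phi)=e^{i\phi}K_++e^{-i\phi}K_-. \tag{3.11}$$

The operators $K_\pm$ map the colour and helicity of the parent to those of the daughters. Colour symmetry, rotations about the parent direction and parity imply $K_+^\dagger K_++K_-^\dagger K_-=P(x)\,\mathbb 1$, where $P$ is the splitting function.

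The rate is thus independent of the quantum state. At the start of each period, the time, parent, channel and $x$ of the next splitting are drawn classically. If no soft gluon is emitted first, we apply the isometry

$$\big(K_+\otimes|1\rangle+K_-\otimes|{-1}\rangle\big)/\sqrt{P(x)},$$

whose last factor is an integer register modulo $2^b$, with $b\ge2$. A Fourier transform and a measurement of this register return $\phi$ and apply $K(\phi)$, using $O(b^2)$ gates.

Each splitting adds one parton and starts one period, so Eq. (3.6) is unchanged. How the soft and collinear terms are matched is a choice of shower model, and we make no claim about its logarithmic accuracy.

## 4 Comparison with classical showers

An exponentially large colour space does not by itself show that a shower is hard to simulate. We now prove hardness for the probability of no emission,

$$\Delta=\|V(t_f)|\mathcal M\rangle\|^2, \tag{4.1}$$

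which involves no measurement of colour or helicity. The initial state is a product of $q\bar q$ colour singlets. At leading colour, $\Delta$ would then be a product of dipole factors.

**Theorem 2.** *Take $H=0$ and let $\Omega$ be the whole grid. For a product of $3m$ singlet $q\bar q$ pairs, with $b=O(\log m)$ and $t_f=80m$, it is #P-hard to approximate $\Delta$ within a factor of two.*

*Moreover, suppose a classical algorithm samples the event record with total variation error $\epsilon$, in time polynomial in $N$, $b$, $t_f$ and $\log(1/\epsilon)$. Then the polynomial hierarchy collapses to its third level.*

We use one published hardness result. For a planar multigraph with $v$ vertices and edge set $E$, let

$$Z=\sum_{A\subseteq E}9^{\,c(A)}(-3)^{|A|}, \tag{4.2}$$

where $c(A)$ counts the connected components of the spanning subgraph with edges $A$. This integer is the partition function of the $q=9$ Potts model with edge weight $y=-2$. For integer $q\ge5$ and algebraic $y\in(1-q,0)$, it is #P-hard to approximate the modulus of the planar Potts partition function within any fixed factor, with no requirement on the output when it vanishes. See [22] and Theorem 2 of [23].

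*Proof.* Let the graph have $m$ edges. Isolated vertices only multiply $Z$ by 9, so we assume there are none, and then $v\le2m$.

*Colour connections.* Fix a planar drawing. Give each half-edge $h$ a quark with colour index $i_h$ and an antiquark with index $j_h$. The antiquark of $h$ forms a singlet with the quark of the next half-edge, going anticlockwise around their vertex. Give each edge one further singlet pair. These $3m$ pairs define $|\mathcal M\rangle$.

For an edge with halves $h$ and $h'$, group its three quarks into one jet and its three antiquarks into another. Each of the $2m$ jets has exactly one singlet state, $\varepsilon_{ijk}/\sqrt6$. Let $|S\rangle$ be the product of these states. In $\langle S|\mathcal M\rangle$ each edge contributes the tensor

$$\varepsilon_{i_hi_{h'}r}\,\varepsilon_{j_hj_{h'}r}=\delta_{i_hj_h}\delta_{i_{h'}j_{h'}}-\delta_{i_hj_{h'}}\delta_{i_{h'}j_h}. \tag{4.3}$$

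In the first term each colour line continues around its own vertex. In the second it crosses to the other end of the edge. If the second term is chosen for the edges in $A$, the colour loops are the boundary curves of the thickened subgraph $A$, as in the loop representation of the Potts model [24]. By Euler's formula there are $|A|-v+2c(A)$ of them.

Each loop gives a factor 3, so the full contraction is

$$\sum_A(-1)^{|A|}\,3^{|A|-v+2c(A)}=3^{-v}Z .$$

The normalisations contribute $6^{-m}3^{-3m/2}$, and therefore

$$|\langle S|\mathcal M\rangle|^2=\frac{Z^2}{D},\qquad D=972^m\,9^v\le e^{11.3\,m}. \tag{4.4}$$

*Directions.* Place all three partons of jet $u$ at the site $z_u=(4m+1)u$, for $u=1,\dots,2m$. The current then depends only on the total colour charges $T_u^a$ of the jets, so $\Gamma|S\rangle=0$.

To bound $\Gamma$ from below, keep only emission into the sites $z_u+1$. The matrix $\sqrt{2\pi}\,w(z_u+1-z_{u'})$ has unit diagonal, and its other entries have modulus at most $1/(4m)$. Its smallest singular value is therefore at least $1/2$. Applying this in the eigenbasis of each colour $a$ gives

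$$\Gamma\ge\frac1{4\pi}\sum_uT_u\cdot T_u\ge\frac3{4\pi}\big(1-|S\rangle\langle S|\big). \tag{4.5}$$

The last step uses the fact that the non-singlet states of a jet have Casimir 3 or 6. Hence $0\le\Delta-|\langle S|\mathcal M\rangle|^2\le e^{-3t_f/4\pi}$. For $t_f=80m$ this yields

$$0\le D\Delta-Z^2\le10^{-3}. \tag{4.6}$$

A nonzero $Z$ has modulus at least one. An estimate of $\Delta$ within a factor of two therefore gives $|Z|$ within a factor of $1.5$, which proves the first claim.

*Sampling.* The second claim follows by a standard argument [25]. Run the supposed sampler with $N=6m+1$ and $\epsilon=10^{-3}/D$, which takes time polynomial in $m$. Its probability $\Delta'$ of reporting no emission satisfies $|D\Delta'-Z^2|\le2\times10^{-3}$.

Stockmeyer's theorem [26] estimates any output probability of a polynomial-time randomised algorithm within a factor $1.1$, in randomised polynomial time with an NP oracle. Thus $\mathrm P^{\#\mathrm P}\subseteq\mathrm{BPP}^{\mathrm{NP}}$, and the latter class lies in the third level of the polynomial hierarchy. By Toda's theorem [27], $\mathrm P^{\#\mathrm P}$ contains the whole hierarchy. ∎

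The algorithm of Theorem 1 samples these instances to the same accuracy in polynomial time. It does not estimate $\Delta$ to relative accuracy, since that would take exponentially many events.

Theorem 2 concerns worst-case inputs and exponentially small sampling error. It does not establish hardness at constant error, or for a shower started from a single $q\bar q$ pair. It is consistent with Langevin methods [28, 29], which estimate full-colour veto probabilities classically with ordinary Monte Carlo errors.

## 5 Summary and conclusions

We have combined the calculation of helicity amplitudes and the parton shower in one quantum algorithm, valid for any number of emissions. Each run returns an unweighted event together with its colour and helicity state. The error is bounded for every input, and reducing it costs only powers of $\log(1/\epsilon)$. At fixed evolution time, the gate count is nearly quadratic in the number of partons and the depth is nearly linear.

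Two facts make this possible. For each gluon colour the emitters behave as commuting charges, so their amplitudes can be added by multipole arithmetic. The Sudakov operator then keeps the resulting rates far below their maximum. Under a standard complexity assumption, no classical algorithm can provide the same guarantee in polynomial time.

The results are analytic, and we have not simulated or run the circuits. The logarithmic factors are large, so the construction is aimed at fault-tolerant machines, and the circuit of [13] remains much smaller for a few gluons. It remains open whether the gate count can be made subquadratic, and whether classical hardness persists at constant error.

## A Multipole decomposition of the current

We prove Lemma 1.

*Cells.* Call two dyadic squares of side $d$ *near* if their centres differ by at most $2d$ in each coordinate. Start from the whole grid. Quarter a square of side $d>1$ whenever it is near a square containing a parton, or strictly contains a removed square.

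At each of the $b$ levels, $O(n)$ squares are divided. The grid is therefore partitioned into $O(bn)$ cells. Each cell lies inside $\Omega$ or is disjoint from it, and on the latter cells we set $f_h=0$.

*Grouping the partons.* Fix a cell $c$ and a parton $i$. Descend through the dyadic squares containing $c$, comparing each with the square of equal side that contains $z_i$. Stop at the first pair $(c',q)$ that is not near.

If no such pair exists, then $c$ is a single site and $z_i$ is one of the 25 sites near it. These terms are added directly, using the total charge on each site.

Otherwise the parents of $c'$ and $q$ are near, which leaves at most 100 choices of $q$ for each $c'$. All partons in $q$ stop at the same pair. The remaining field on $c$ is thus a sum over $O(b)$ source squares.

*Expansion.* Let $z_{c'}$ and $z_q$ be the centres of the two squares, and write

$$z-z_i=u_0+\xi,\qquad u_0=z_{c'}-z_q,\qquad\xi=(z-z_{c'})-(z_i-z_q).$$

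Since $|u_0|\ge3d$ and $|\xi|\le\sqrt2\,d$,

$$\Big|\frac1{u_0+\xi}-\sum_{j=0}^p\frac{(-\xi)^j}{u_0^{\,j+1}}\Big|\le2^{-p}. \tag{A.1}$$

Summing the truncated series over partons gives a polynomial in $z$ on each cell. Its coefficients are known linear combinations of the moments $\sum_{i\in q}h_i(z_i-z_q)^j$ with $j\le p$.

The error at each site is at most $n2^{-p}$. Over all $4^b$ sites its Euclidean norm is at most $n2^{b-p}$, which is at most $\eta/2$ for $p=b+\lceil\log_2(2n/\eta)\rceil$. All numbers involved have modulus at most $2^{O(pb)}$. Fixed-point arithmetic with $O(pb)$ bits therefore adds an error of at most $\eta/2$. The computed polynomials define $f_h$.

*Cost.* Each parton contributes to the moments of $b+1$ squares, and each cell uses $O(b)$ sets of moments. All coefficients are thus obtained with $\tilde O(n)$ operations. Sums and fan-outs are arranged in binary trees, which gives depth $\tilde O(1)$.

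To find the weight of a rectangle $R$, each cell computes its intersection with $R$ in parallel. It sums the polynomial $|f_h|^2$ over that intersection exactly, using the closed formulae for sums of powers. The results are added in a tree. The value $f_h(z)$ is obtained in the same way, with each cell testing whether it contains $z$.

The wiring depends only on the classically known directions and on $\Omega$. Retaining intermediate values and later uncomputing them makes the circuit reversible with $\tilde O(n)$ scratch qubits. ∎

## B Bound on the Sudakov operator

We prove Lemma 3. Put $g=18bn$ and $\theta_0=1/(4g)$, so that $\theta_*=\theta_0/\ln2n\le\theta_0$.

### B.1 Operators on two partons

Up to a multiple of the identity, $\Gamma$ is the sum of the terms $2G_{ij}\,T_i\cdot T_j$ with $i<j$. By Eq. (2.4), the norms of the terms involving any one parton sum to at most $g$.

Let $O$ act on at most two partons. We use the nested-commutator estimate familiar from [19]. Commuting with $\Gamma$ an operator supported on $k$ partons gives terms supported on at most $k+1$ partons, and multiplies the sum of norms by at most $2gk$. The $j$-fold commutator of $\Gamma$ with $O$ therefore has norm at most $(2g)^j(j+1)!\,\|O\|$. For $0\le x\le\theta_0$,

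$$\|e^{x\Gamma}Oe^{-x\Gamma}\|\le\sum_{j\ge0}(j+1)(2gx)^j\,\|O\|\le4\|O\|. \tag{B.1}$$

The operator $\Gamma_a$ is a sum of such terms with total norm at most $B$. Hence $\|e^{\theta_0\Gamma}\Gamma_ae^{-\theta_0\Gamma}\|\le4B$.

### B.2 Moments of the rate

Fix $0<\theta\le\theta_*$, put $\sigma=\theta/\kappa$, and define the entire function

$$F(\zeta)=e^{(\zeta-\sigma/2)\Gamma}\,\Gamma_a\,e^{-(\zeta+\sigma/2)\Gamma}. \tag{B.2}$$

The imaginary part of $\zeta$ only conjugates $F$ by a unitary. In particular, $F$ is bounded on the strip $0\le\mathrm{Re}\,\zeta\le\theta_0$.

On the left edge of the strip, $0\le\Gamma_a\le\Gamma$ gives

$$\|F\|\le\|\Gamma e^{-\sigma\Gamma}\|\le\frac1{e\sigma}.$$

On the right edge, $\|F\|\le4B$ by Sec. B.1, because $e^{-\sigma\Gamma/2}$ has norm at most one.

Now apply Hadamard's three-lines theorem to the matrix elements of $F$. Since $4eB\sigma\le4eB\theta_0=en/6\le n$, for $0\le x\le\theta_*$ we obtain

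$$\|F(x)\|\le\frac{(4eB\sigma)^{x/\theta_0}}{e\sigma}\le\frac{n^{1/\ln2n}}{e\sigma}\le\frac1\sigma. \tag{B.3}$$

The intermediate exponentials cancel in the product

$$F(\sigma/2)\,F(3\sigma/2)\cdots F(\theta-\sigma/2)=\Gamma_a^\kappa\,e^{-\theta\Gamma},$$

so its norm is at most $(\kappa/\theta)^\kappa$. For $\Lambda\ge e\kappa/\theta$ it follows that

$$\big\|\mathbf 1[\Gamma_a>\Lambda]\,e^{-\theta\Gamma}\big\|\le\Lambda^{-\kappa}\,\|\Gamma_a^\kappa e^{-\theta\Gamma}\|\le e^{-\kappa}. \tag{B.4}$$

### B.3 Coulomb exchange

Choose $\theta=\min(s/2,\theta_*)$. The operator $Y(u)=e^{u\Gamma/2}V(u)$ satisfies

$$Y'=-i\,e^{u\Gamma/2}He^{-u\Gamma/2}\,Y,\qquad Y(0)=1 .$$

Since $H$ acts on two partons, Eq. (B.1) gives $\|Y(2\theta)\|\le\exp(8\|H\|\theta)$. This is less than $e$, because $8\|H\|\theta\le48\pi/(144\ln4)<1$. Finally,

$$V(s)=e^{-\theta\Gamma}\,Y(2\theta)\,V(s-2\theta),$$

and the last factor has norm at most one. Eq. (B.4) now gives Eq. (3.3). ∎

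## C Detailed circuit for the Step gate

We prove Lemma 4 by the truncated Taylor series method [30], with amplification of an isometry as in [14]. Put $\alpha=4\sqrt\Lambda$ and $\hat A=iH+\hat\Gamma/2$, so that $\alpha^2\tau\le1$.

### C.1 Sudakov gate

The Current gate followed by its inverse, with separate flags, block-encodes $\hat\Gamma/\alpha^2$. The operator $H/6\pi$ acts on at most six qubits and is block-encoded at constant cost. Since $6\pi+\alpha^2/2\le\alpha^2$, a linear combination of the two block-encodes $\hat A/\alpha^2$.

For $0\le u\le\tau$,

$$\hat V(u)=\sum_{j\ge0}\frac{(\alpha^2u)^j}{j!}\Big(-\frac{\hat A}{\alpha^2}\Big)^j. \tag{C.1}$$

The coefficients sum to at most $e$. Truncating at order $O(\log(1/\eta'))$ leaves an error $\eta'$. We prepare the square roots of the coefficients controlled on a register holding $u$, and send any unused weight to a flag. This block-encodes $\hat V(u)/e$ with $O(\log(1/\eta'))$ Current gates.

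### C.2 Emission time

Divide the step into $2^k$ equal bins, and replace $u$ by the start of its bin in the operator $\hat J\hat V(u)$ of Eq. (3.4). This changes $W$ by at most $\alpha\sqrt\tau\cdot\alpha^2\tau\,2^{-k}\le2^{-k}$, and we take $2^{-k}\le\eta'$. Measuring the emission time then amounts to measuring the bin and drawing a uniform offset classically.

Prepare an emission qubit in $(|0\rangle+|1\rangle)/\sqrt2$. On the $|0\rangle$ branch, apply $\hat V(\tau)/e$. On the $|1\rangle$ branch, prepare a uniform superposition of bins, apply $\hat V(u)/e$ and then $\hat J/\alpha$, and multiply by $\alpha\sqrt\tau\le1$ using a flag rotation. Each bin receives the amplitude

$$\frac1{\sqrt2\,e}\,\sqrt{\tau2^{-k}}\;\hat J\hat V(u). \tag{C.2}$$

The two branches together therefore block-encode $W/(\sqrt2\,e)$.

### C.3 Amplification

One more flag rotation lowers the prefactor from $1/(\sqrt2\,e)\approx0.260$ to $\sin(\pi/14)\approx0.223$. We then use robust oblivious amplitude amplification [31]. This states that if a circuit block-encodes $\sin(\pi/2l)$ times an isometry to a small error $\eta''$, with $l$ odd, then $l$ uses of the circuit or its inverse block-encode the isometry itself to error $O(l\eta'')$. The uses alternate with reflections on the ancillas. Here $l=7$.

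With each Current gate accurate to $\eta'$, we have $\eta''=O(\eta'\log(1/\eta'))$. By unitarity, the amplitude left outside the block is $O(\sqrt{\eta''})$. Taking $\eta'$ to be a sufficiently small constant times $\eta^3$ gives a total error of at most $\eta$.

The circuit contains $O(\log(1/\eta))$ Current gates and $\tilde O(1)$ further gates, apart from the fan-out of control qubits. By Lemma 2 it has $\tilde O(n)$ gates and depth $\tilde O(1)$. ∎
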